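\documentclass[a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{rem}[tm]{Remark}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{pr}[tm]{Proposition}

\numberwithin{equation}{section}

\newcommand*{\la}{\lambda}
\newcommand*{\al}{\alpha}
\newcommand*{\si}{\sigma}
\newcommand*{\vp}{\varphi}
\newcommand*{\Pv}{{\bf P}}
\newcommand*{\Ev}{{\bf E}}
\newcommand*{\Ec}{\mathcal E}
\newcommand*{\Sc}{\mathcal S}
\newcommand*{\Mc}{\mathcal M}
\newcommand*{\Nc}{\mathcal N}
\newcommand*{\Rb}{\mathbb R}
\newcommand*{\Zb}{\mathbb Z}
\DeclareMathOperator{\cp}{cap}

\begin{document}

\title{Every Markov chain is nearly a resistor network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We show that every irreducible Markov chain on \(n\) states, reversible or not, is described up to a logarithmic factor by a network of ordinary resistors on the same states. The network is explicit, and it is the classical one when the chain is reversible. Its effective conductances agree with the capacities of the chain within a factor \(O(\log n)\) in each direction, simultaneously for all pairs of sets. With the same accuracy it gives commute times, the stationary probability of hitting any set by any time, discounted return probabilities, and all singular values of the generator. No sector condition is assumed. For capacities the order of the error is optimal: the least ratio of the upper and the lower factor that can be achieved for all chains lies between \(\frac4{\pi^2}\log^2\frac n2\) and \(4\log^2n\). For infinite chains we obtain a necessary and a sufficient condition for transience in terms of two resistor networks that differ by logarithmic weights.
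\end{abstract}

\section{Introduction}

A reversible Markov chain and a network of resistors carry the same information. Capacities and escape probabilities are read off from effective conductances and, as Chandra, Raghavan, Ruzzo, Smolensky and Tiwari \cite{crrst} found, commute times from effective resistances. These can then be estimated by the Dirichlet and Thomson principles and by Rayleigh's monotonicity law. The books of Doyle and Snell \cite{doyle_snell}, Aldous and Fill \cite{aldous_fill} and Lyons and Peres \cite{lyons_peres} show how much has been built on this correspondence.

Several substitutes exist without reversibility. Doyle \cite{doyle}, Gaudilli\`ere and Landim \cite{gau_lan} and Slowik \cite{slowik} gave variational formulas for the capacity, at the price of optimising over two objects instead of one. Bal\'azs and Folly \cite{bal_fol} realised the chain exactly as an electric network in which the resistors are accompanied by voltage amplifiers, and found that Rayleigh's law fails there. Behind these works is a basic question: how far can one get with resistors alone? Doyle and Steiner \cite{doyle_steiner} asked whether the commute times of every chain are those of some reversible chain, and report the negative answer of Lyons and Peres. The known approximate answer uses the symmetrised chain. Its capacities are never larger than the original ones, and are comparable to them under a \emph{sector condition} \cite[Lemmas 2.5 and 2.6]{gau_lan}. In general, however, they can be wrong by a factor of order \(n\), the number of states. Many other ways of making a chain reversible have been studied, see Fill \cite{fill} and Choi and Wolfer \cite{choi_wolfer}; we know of none that was shown to preserve capacities. (The symmetrisation of Fitch \cite{fitch} preserves a different notion of resistance, defined through a Lyapunov equation.)

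In this paper we answer the question up to a universal constant. To every irreducible chain we assign a resistor network on the same states, its \emph{twin}. It consists of the resistors of Bal\'azs and Folly together with long-range resistors, called \emph{shunts}, that take over the work of the amplifiers. A reversible chain has no shunts. With \(\cp\) for the capacity of the chain and \(\cp^*\) for the effective conductance of the twin, Theorem \ref{tm:cap} states that
\[
 \frac1{4\ell}\cp(A,\,B)\le\cp^*(A,\,B)\le\ell\cp(A,\,B),\qquad\ell\le1+2\log n,
\]
for all disjoint sets \(A\) and \(B\). Nothing is assumed about the graph, the transition probabilities or the stationary distribution. The two sides differ by a factor of order \(\log^2n\), and Theorem \ref{tm:cycle} shows that on the directed cycle every resistor network loses this order.

The twin sees more than capacities. Run as a reversible chain with the original stationary distribution, it hits every set by every time with the right probability, up to \(O(\log n)\), when started in equilibrium. It has the right commute times, mean hitting times from equilibrium and discounted return probabilities. Its eigenvalues match, one by one, the singular values of the original generator. The smallest non-zero singular value is Chatterjee's spectral gap \cite{chatterjee}; see Eberle and L\"orler \cite{eberle_lorler} and van Belle and Klimovsky \cite{belle_klim} for recent uses of these values. We also find that the sector condition is almost free: every chain has the capacities, within a factor \(3\), of a chain with sector constant \(O(\log n)\).

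The proofs are elementary. We remove the vertices in random order by star-mesh transformations, and leave a shunt behind for each amplifier that disappears. Two inequalities then do all the work: the power dissipated by the twin controls the non-symmetric energy form of the chain, and it is at most \(O(\log n)\) times the gross power that the amplifier network exchanges with its sources. The construction owes much to work on linear system solvers. Elimination in random order, and the harmonic sum it produces, are used for undirected graphs by Kyng and Sachdeva \cite{kyng_sach}. The closest earlier work is that of Cohen, Kelner, Kyng, Peebles, Peng, Rao and Sidford \cite{cohen}. They measure the error of an approximate LU factorisation in a norm built from symmetrised Schur complements, and a factor \(\log^2n\) occurs in their estimate. That norm is a close relative of the twin. To our knowledge the two-sided comparisons below and the matching lower bound are new.

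Some things remain open. Our lower bound uses both single vertices and large sets, and we do not know whether commute times alone can be matched within a universal constant. For infinite chains, treated in the last section, a logarithmic gap remains between the necessary and the sufficient condition for transience.

\section{A resistor network}

Let \(X\) be an irreducible Markov chain on a set \(V\) of \(n\ge2\) vertices, with transition probabilities \(P_{\cdot\cdot}\) and stationary distribution \(\mu_\cdot\). One-way edges are allowed. Put \(c_{xy}:=\mu_xP_{xy}\). In the network of \cite{bal_fol} the unit between \(x\) and \(y\) has conductance and amplifier parameter
\[
 C_{xy}=\frac{c_{xy}+c_{yx}}2,\qquad\la_{xy}=\frac{c_{xy}}{c_{yx}}.
\]
All we use from that network is that keeping the vertices on potentials \(f:V\to\Rb\) requires the external currents
\[
 i^f_x:=\sum_yc_{xy}(f_x-f_y)=\mu_x\bigl((I-P)f\bigr)_x,
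\]
which we take as a definition. They sum to zero by stationarity. Set
\[
 \Ec(g,\,f):=\sum_xg_xi^f_x,\qquad\Ec(f):=\Ec(f,\,f)=\frac12\sum_{x,y}C_{xy}(f_x-f_y)^2.
\]
Thus \(\Ec(f)\) is the net power supplied by the sources. The form \(\Ec(\cdot,\,\cdot)\) is symmetric exactly when the chain is reversible.

\subsection{Reduced networks and the twin}

For \(\emptyset\ne W\subset V\) let \(\tau_W:=\inf\{t>0\,:\,X(t)\in W\}\) and
\[
 c^W_{xy}:=\mu_x\Pv_x\{X(\tau_W)=y\}\qquad(x,\,y\in W).
\]
These quantities describe the chain watched only on \(W\). That chain is irreducible and has \(\mu|_W\) as a stationary measure, so \(\sum_yc^W_{xy}=\sum_yc^W_{yx}=\mu_x\). Define \(C^W\), \(\la^W\) and \(\Ec_W\) from \(c^W\) by the formulas above. We call this the \emph{network reduced to \(W\)}, and measure the strength of its amplifiers by
\[
 \theta^W_{xy}:=\frac{c^W_{xy}-c^W_{yx}}{c^W_{xy}+c^W_{yx}}\in[-1,\,1],
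\]
with \(0/0=0\). This is \((\la^W_{xy}-1)/(\la^W_{xy}+1)\) whenever \(\la^W_{xy}\) is defined.

The \emph{twin} of the chain is the resistor network on \(V\) with conductances
\begin{equation}
 C^*_{xy}:=C_{xy}+S_{xy},\qquad S_{xy}:=\sum_{W\ni x,\,y}\frac2{|W|\binom n{|W|}}\,C^W_{xy}\bigl(\theta^W_{xy}\bigr)^2\qquad(x\ne y).\label{eq:twin}
\end{equation}
The resistors of conductance \(S_{xy}\) are the \emph{shunts}. If the chain is reversible, then so is every reduced chain, and \(S\equiv0\). The ohmic losses on the shunts and on the whole twin are
\[
 \Sc(f):=\frac12\sum_{x,y}S_{xy}(f_x-f_y)^2,\qquad\Ec^*(f):=\Ec(f)+\Sc(f).
\]
For a resistor network we use the same letter with two arguments for the associated symmetric bilinear form.

To explain the weights in \eqref{eq:twin}, list the vertices in uniformly random order \(z_1,\dots,z_n\), and put \(W_k:=\{z_1,\dots,z_k\}\). We think of removing \(z_n,\,z_{n-1},\dots,z_2\) one after the other. The set \(W_k\) is uniform among the sets of size \(k\) and, given \(W_k\), the vertex \(z_k\) is uniform in it. Writing \(\Ev\) without subscript for the average over the order, we have
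\begin{equation}
 \begin{aligned}
  \Sc(f)&=\sum_{k=2}^n\frac1k\,\Ev\sum_{x,y\in W_k}C^{W_k}_{xy}\bigl(\theta^{W_k}_{xy}\bigr)^2(f_x-f_y)^2\\
  &=\Ev\sum_{k=2}^n\sum_{y\in W_k}C^{W_k}_{z_ky}\bigl(\theta^{W_k}_{z_ky}\bigr)^2(f_{z_k}-f_y)^2.
 \end{aligned}\label{eq:order}
\end{equation}
In words: when a vertex is removed, each unit attached to it leaves behind a resistor of conductance \(C\theta^2\), and the result is averaged over the order. Define
\[
 \ell:=1+\sum_{k=2}^n\frac2k\le1+2\log n.
\]
Since \(\theta^2\le1\), the first line of \eqref{eq:order} gives
\begin{equation}
 \Sc(f)\le\sum_{k=2}^n\frac2k\,\Ev\,\Ec_{W_k}(f)\le(\ell-1)\max_W\Ec_W(f).\label{eq:harm}
\end{equation}

\subsection{The twin controls the amplifiers}

The removal of one vertex is a star-mesh transformation or, in matrix language, one step of Gaussian elimination.
\begin{lm}\label{lm:star}
 Let \(|W|\ge2\), \(z\in W\) and \(d:=\sum_{y\ne z}c^W_{zy}=\sum_{y\ne z}c^W_{yz}\). Then \(d>0\), and
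 \[
  \Ec_W(g,\,f)=\Ec_{W-\{z\}}(g,\,f)+\frac1d\Bigl(\sum_yc^W_{yz}(g_z-g_y)\Bigr)\Bigl(\sum_yc^W_{zy}(f_z-f_y)\Bigr).
 \]
\end{lm}
\begin{proof}
 Irreducibility gives \(d>0\). When the chain watched on \(W\) leaves \(z\), it goes to \(y\) with probability \(c^W_{zy}/d\). Hence
 \[
  c^{W-\{z\}}_{xy}=c^W_{xy}+\frac{c^W_{xz}c^W_{zy}}d\qquad(x,\,y\in W-\{z\}).
 \]
 The matrix \(L\) of the form \(\Ec_W\) has off-diagonal entries \(-c^W_{xy}\) and zero row sums, and \(L_{zz}=d\). Consider the matrix with entries \(L_{xy}-L_{xz}L_{zy}/d\). Its row and column \(z\) vanish, its row sums are zero, and its other off-diagonal entries are \(-c^{W-\{z\}}_{xy}\). It is therefore the matrix of \(\Ec_{W-\{z\}}\). The two brackets in the statement are \(\sum_yg_yL_{yz}\) and \(\sum_yL_{zy}f_y\).
\end{proof}

Our first inequality is a sector condition with a universal constant, in which the twin takes the place of the symmetrised chain.
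\begin{pr}\label{pr:sector}
 For all \(f,\,g:V\to\Rb\),
 \[
  |\Ec(g,\,f)|\le2\sqrt{\Ec^*(g)\,\Ec^*(f)}.
 \]
\end{pr}
\begin{proof}
 Let \(d_k\) be the number \(d\) of Lemma \ref{lm:star} for \(W_k\) and \(z_k\), and put
 \begin{equation}
  a_k(f):=\frac1{\sqrt{d_k}}\sum_yc^{W_k}_{yz_k}(f_{z_k}-f_y),\qquad b_k(f):=\frac1{\sqrt{d_k}}\sum_yc^{W_k}_{z_ky}(f_{z_k}-f_y).\label{eq:ab}
 \end{equation}
 For random sequences write \(\langle\xi,\,\eta\rangle:=\Ev\sum_{k=2}^n\xi_k\eta_k\), with norm \(\|\cdot\|\). The form \(\Ec_{W_1}\) is zero, so repeated use of the lemma gives
 \begin{equation}
  \Ec(g,\,f)=\langle a(g),\,b(f)\rangle.\label{eq:lu}
 \end{equation}
 Let \(m:=(b+a)/2\) and \(e:=(b-a)/2\). Then
 \[
  e_k(f)=\frac1{\sqrt{d_k}}\sum_{y\ne z_k}C^{W_k}_{z_ky}\theta^{W_k}_{z_ky}(f_{z_k}-f_y),\qquad\text{while}\qquad\sum_{y\ne z_k}C^{W_k}_{z_ky}=d_k.
 \]
 The Cauchy-Schwarz inequality and the second line of \eqref{eq:order} show that \(\|e(f)\|^2\le\Sc(f)\). Taking \(g=f\) in \eqref{eq:lu} we then get
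 \[
  \|m(f)\|^2=\Ec(f)+\|e(f)\|^2\le\Ec^*(f).
 \]
 Now expand \eqref{eq:lu} as
 \[
  \Ec(g,\,f)=\bigl[\langle m(g),\,m(f)\rangle-\langle e(g),\,e(f)\rangle\bigr]+\langle m(g),\,e(f)\rangle-\langle e(g),\,m(f)\rangle.
 \]
 The square bracket is a symmetric bilinear form that equals \(\Ec(f)\ge0\) when \(g=f\), hence its modulus is at most \(\sqrt{\Ec(g)\Ec(f)}\).

 The claim is trivial if \(f\) or \(g\) is constant. Otherwise normalise to \(\Ec^*(f)=\Ec^*(g)=1\), and set \(s:=\sqrt{\Sc(f)}\), \(t:=\sqrt{\Sc(g)}\). We obtain
 \[
  |\Ec(g,\,f)|\le\sqrt{(1-s^2)(1-t^2)}+s+t\le1+\Bigl(s-\frac{s^2}2\Bigr)+\Bigl(t-\frac{t^2}2\Bigr)\le2.\qedhere
 \]
\end{proof}

\subsection{The twin dissipates little}

In a resistor network, reduction can only decrease the power. With amplifiers \(\Ec_W(f)\) can be much larger than the net power \(\Ec(f)=\sum_xf_xi^f_x\). The next lemma says that it cannot be much larger than the \emph{gross} power \(\sum_x|f_xi^f_x|\), whatever the set \(W\) is.
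\begin{lm}\label{lm:gross}
 For every \(\emptyset\ne W\subset V\) and \(f:V\to\Rb\),
 \begin{equation}
  \Ec_W(f)\le3\Ec(f)+3\sum_{x\in V}|f_xi^f_x|.\label{eq:gross}
 \end{equation}
 If \(0\le f\le1\), then also
 \begin{equation}
  \Ec_W(f)\le\sum_{x\in V}(i^f_x)^+.\label{eq:inflow}
 \end{equation}
\end{lm}
\begin{proof}
 We use the standard excursion formula
 \begin{equation}
  \sum_{x\in W}\mu_x\Ev_x\sum_{t=0}^{\tau_W-1}{\bf1}\{X(t)=z\}=\mu_z\qquad(z\in V).\label{eq:kac}
 \end{equation}
 It holds because \(\mu_x\Pv_x\{X(t)=z,\ t<\tau_W\}/\mu_z\) is the probability that the reversed chain, started from \(z\), is in \(W\) for the first time at time \(t\), and is then at \(x\).

 The mean decrease of \(f\) in one step from \(z\) is \(i^f_z/\mu_z\). By optional stopping,
 \[
  \Ec_W(f)=\sum_{x\in W}\mu_xf_x\Ev_x\bigl(f_x-f_{X(\tau_W)}\bigr)=\sum_{x\in W}\mu_xf_x\Ev_x\sum_{t=0}^{\tau_W-1}\frac{i^f_{X(t)}}{\mu_{X(t)}}.
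 \]
 When \(0\le f\le1\) we have \(f_xi^f_z\le(i^f_z)^+\), and \eqref{eq:kac} gives \eqref{eq:inflow}.

 For \eqref{eq:gross} we replace the square \((s-a)^2\) by a function whose slope is small wherever \(s\) is small. For \(a\in\Rb\) define \(\vp_a\) by
 \[
  \vp_a(a)=0,\qquad\vp_a'(s)=2\operatorname{sign}(s-a)\cdot\min(|s-a|,\,|s|).
 \]
 The derivative is 2-Lipschitz, and \(|\vp'_a(s)|\le2|s|\). For \(a\ge0\),
 \[
  \vp_a(s)=
  \begin{cases}
   (s-a)^2&\text{if }s\ge a/2,\\
   a^2/2-s^2&\text{if }0\le s\le a/2,\\
   a^2/2+s^2&\text{if }s\le0.
  \end{cases}
 \]
 In each case \(\vp_a(s)\ge(s-a)^2/3\). In the second case this follows from \(\vp_a(s)-(s-a)^2/2=s(a-3s/2)\ge0\), in the third from the Cauchy-Schwarz inequality. Negative \(a\) is covered by \(\vp_a(s)=\vp_{-a}(-s)\).

 Taylor's formula gives \(\vp_a(s')-\vp_a(s)\le\vp_a'(s)(s'-s)+(s'-s)^2\). Hence, for all \(a\) and \(z\),
 \[
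  \sum_yP_{zy}\bigl(\vp_a(f_y)-\vp_a(f_z)\bigr)\le\frac{2|f_zi^f_z|}{\mu_z}+\sum_yP_{zy}(f_y-f_z)^2.
 \]
 The right-hand side does not depend on \(a\). Use this with \(a=f_x\) along the excursion from \(x\in W\). Optional stopping and \eqref{eq:kac} yield
 \[
  \frac23\Ec_W(f)\le\sum_{x\in W}\mu_x\Ev_x\vp_{f_x}\bigl(f_{X(\tau_W)}\bigr)\le2\sum_z|f_zi^f_z|+2\Ec(f).\qedhere
 \]
\end{proof}

\section{Irreversible Markov chains and their twins}

Let \(Y\) be the continuous time version of \(X\), with jump rates \(c_{xy}/\mu_x\). Let \(Y^*\) be the chain with jump rates \(C^*_{xy}/\mu_x\), which is reversible with the same stationary distribution \(\mu\). Throughout, a star marks a quantity computed for the twin. Since \(x\in W_k\) has probability \(k/n\), formula \eqref{eq:twin} gives \(\sum_yS_{xy}\le2\mu_x\), so \(Y^*\) jumps at total rate at most 3.

It will be useful to allow a leak: each vertex \(x\) may be joined to Ground by a resistor of conductance \(q_x\ge0\), the same in both networks. This kills the chains at rate \(q_x/\mu_x\). Put
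\[
 \Ec_q(g,\,f):=\Ec(g,\,f)+\sum_xq_xg_xf_x,\qquad\Ec_q^*(g,\,f):=\Ec^*(g,\,f)+\sum_xq_xg_xf_x.
\]
Proposition \ref{pr:sector} and the Cauchy-Schwarz inequality give
\begin{equation}
 |\Ec_q(g,\,f)|\le2\sqrt{\Ec^*_q(g)\,\Ec^*_q(f)}.\label{eq:secq}
\end{equation}

\subsection{Capacity, escape probabilities and commute times}

Take disjoint sets \(A\ne\emptyset\) and \(B\), and let \(u\) solve
\[
 u\equiv1\text{ on }A,\qquad u\equiv0\text{ on }B,\qquad i^u_x+q_xu_x=0\text{ elsewhere}.
\]
Then \(u_x\in[0,\,1]\) is the probability that the killed chain started from \(x\) reaches \(A\), and does so before \(B\). The \emph{capacity} is the total current entering \(A\),
\[
 \cp_q(A,\,B):=\sum_{x\in A}(i^u_x+q_x).
\]
We drop the subscript when \(q\equiv0\). This gives the usual capacity \(\cp(A,\,B)=\sum_{x\in A}\mu_x\Pv_x\{\tau_B<\tau_A\}\), and \(\cp(A,\,B)/\mu(A)\) is the escape probability from \(A\) to \(B\). The equations for \(u\) show that
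\begin{equation}
 \Ec_q(g,\,u)=\cp_q(A,\,B)\qquad\text{whenever }g|_A\equiv1,\ g|_B\equiv0.\label{eq:any}
\end{equation}
In the twin, \(\cp^*_q(A,\,B)\) is an ordinary effective conductance. By the classical Dirichlet principle it is the minimum of \(\Ec^*_q(g)\) over these functions \(g\), attained at the potential \(u^*\) of the twin.

\begin{tm}\label{tm:cap}
 For all disjoint \(A\ne\emptyset\) and \(B\), and every leak \(q\ge0\),
 \[
  \frac1{4\ell}\cp_q(A,\,B)\le\cp_q^*(A,\,B)\le\ell\cp_q(A,\,B).
 \]
\end{tm}
\begin{proof}
 We omit \(A\) and \(B\) from the notation. The currents \(i^u_x\) are non-negative on \(A\) and non-positive elsewhere, so \(\sum_x(i^u_x)^+\le\cp_q\). By \eqref{eq:harm} and \eqref{eq:inflow}, \(\Sc(u)\le(\ell-1)\cp_q\). Together with \eqref{eq:any} for \(g=u\) this gives
 \begin{equation}
  \cp_q^*\le\Ec^*_q(u)=\Ec_q(u)+\Sc(u)\le\ell\cp_q.\label{eq:upper}
 \end{equation}
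 For the other direction take \(g=u^*\) in \eqref{eq:any}, and apply \eqref{eq:secq} and \eqref{eq:upper}:
 \[
  \cp_q=\Ec_q(u^*,\,u)\le2\sqrt{\Ec^*_q(u^*)\,\Ec^*_q(u)}\le2\sqrt{\cp_q^*\cdot\,\ell\cp_q}.\qedhere
 \]
\end{proof}

The expected commute time between \(a\) and \(b\) is \(K_{ab}=1/\cp(\{a\},\,\{b\})\), with or without reversibility \cite{aldous_fill,bal_fol}. Thus the question of Doyle and Steiner has a positive answer up to logarithms.
\begin{cor}
 For all \(a\ne b\), the effective resistance \(K^*_{ab}\) of the twin satisfies
 \[
  K_{ab}/\ell\le K^*_{ab}\le4\ell K_{ab}.
 \]
\end{cor}

The classical tools now apply to an arbitrary chain, at a logarithmic cost.
\begin{cor}
 Let \(A\) and \(B\) be disjoint and non-empty. For every \(g\) with \(g|_A\equiv1\), \(g|_B\equiv0\), and every unit flow \(j\) from \(A\) to \(B\) on the edges of the twin,
 \[
  \frac1\ell\Bigl(\frac12\sum_{x,y}\frac{j_{xy}^2}{C^*_{xy}}\Bigr)^{-1}\le\cp(A,\,B)\le4\ell\,\Ec^*(g).
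 \]
 If the twin of a second chain on \(V\) has all its conductances at least \(C^*_{\cdot\cdot}\), then the capacity of that chain between \(A\) and \(B\) is at least \(\cp(A,\,B)/(4\ell^2)\).
\end{cor}
\begin{proof}
 Combine Theorem \ref{tm:cap} with Thomson's principle, Dirichlet's principle and Rayleigh's law for the twins.
\end{proof}
There is no conflict with the non-monotone example of \cite{bal_fol}: changing one unit of the amplifier network can change all the shunts.

\begin{rem}
 The twin may be dense. By Batson, Spielman and Srivastava \cite{bss}, for every resistor network on \(n\) vertices there is one with at most \(4n\) resistors whose ohmic loss, for every potential, is between 1 and 9 times the original. Hence \(4n\) resistors suffice in Theorem \ref{tm:cap}, with \(9\ell\) in place of \(\ell\) on the right.
\end{rem}

\subsection{Hitting times and return probabilities}

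Let \(T_A:=\inf\{t\ge0\,:\,Y(t)\in A\}\). Since the twin does not depend on the leak, it follows the chain on all time scales at once.
\begin{tm}
 For every \(A\ne\emptyset\) and \(t>0\),
 \[
  \frac1{20\ell}\Pv_\mu\{T_A\le t\}\le\Pv_\mu\{T^*_A\le t\}\le5\ell\,\Pv_\mu\{T_A\le t\}.
 \]
\end{tm}
\begin{proof}
 Take \(B=\emptyset\) and \(q=\mu/t\), so that \(u_x=\Ev_xe^{-T_A/t}\). The choice \(g\equiv1\) in \eqref{eq:any} gives
 \[
  \cp_q(A,\,\emptyset)=\sum_xq_xu_x=\frac1t\,\Ev_\mu e^{-T_A/t}.
 \]
 By stationarity, the chain visits \(A\) during \([jt,\,(j+1)t]\) with probability \(\Pv_\mu\{T_A\le t\}\) for each \(j\ge0\). Therefore
 \[
  e^{-1}\Pv_\mu\{T_A\le t\}\le\Ev_\mu e^{-T_A/t}\le\sum_{j\ge0}e^{-j}\,\Pv_\mu\{T_A\le t\}.
 \]
 The same holds for \(Y^*\). The ratio of the two constants is \(e^2/(e-1)<5\), and Theorem \ref{tm:cap} finishes the proof.
\end{proof}

Next we prescribe currents instead of potentials. Take a set \(B\) and a leak \(q\), with \(B\ne\emptyset\) or \(q\not\equiv0\). Ground the vertices of \(B\), and pump a current \(\nu_x\ge0\) into each \(x\notin B\). The potential \(u\ge0\) is the unique solution of
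\[
 u\equiv0\text{ on }B,\qquad i^u_x+q_xu_x=\nu_x\text{ elsewhere},
\]
and the power required is \(G(\nu):=\sum_{x\notin B}\nu_xu_x\).
\begin{tm}\label{tm:green}
 For all such \(B\), \(q\) and \(\nu\),
 \[
  \frac1{6\ell}G(\nu)\le G^*(\nu)\le24\ell\,G(\nu).
 \]
 In particular, the ratios
 \[
  \frac{\Ev_\mu T^*_B}{\Ev_\mu T_B}\qquad\text{and}\qquad\frac{\int_0^\infty e^{-s/t}\,\Pv_x\{Y^*(s)=x\}\,ds}{\int_0^\infty e^{-s/t}\,\Pv_x\{Y(s)=x\}\,ds}
 \]
 lie between \(1/(6\ell)\) and \(24\ell\) for all \(\emptyset\ne B\subsetneq V\), \(x\in V\) and \(t>0\).
\end{tm}
\begin{proof}
 For \(g\) vanishing on \(B\), the equations for \(u\) and for its counterpart \(u^*\) say that
 \begin{equation}
  \Ec_q(g,\,u)=\sum_{x\notin B}\nu_xg_x=\Ec_q^*(g,\,u^*).\label{eq:weak}
 \end{equation}
 In particular \(G=\Ec_q(u)\) and \(G^*=\Ec^*_q(u^*)\). As \(u\) and \(\nu\) are non-negative,
 \[
  \Ec(u)=G-\sum_xq_xu_x^2,\qquad\sum_x|u_xi^u_x|\le G+\sum_xq_xu_x^2.
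 \]
 So \eqref{eq:gross} gives \(\Ec_W(u)\le6G\) for every \(W\), and \eqref{eq:harm} gives \(\Ec^*_q(u)\le6\ell G\). Now use \eqref{eq:weak} with \(g=u\) and Cauchy-Schwarz, and then with \(g=u^*\) and \eqref{eq:secq}:
 \[
  G=\Ec^*_q(u,\,u^*)\le\sqrt{6\ell G\cdot G^*},\qquad G^*=\Ec_q(u^*,\,u)\le2\sqrt{G^*\cdot6\ell G}.
 \]
 These are the two bounds. For \(q\equiv0\) and \(\nu=\mu\) we have \(u_x=\Ev_xT_B\), hence \(G=\Ev_\mu T_B\). For \(B=\emptyset\), \(q=\mu/t\) and a unit current into \(x\), the integral in the statement equals \(\mu_xG\).
\end{proof}

\subsection{Singular values}

Let \(0=\si_1<\si_2\le\dots\le\si_n\) be the singular values of \(I-P\) on \(L^2(\mu)\). Let \(0=\si_1^*<\si_2^*\le\dots\le\si^*_n\) be the eigenvalues of minus the generator of \(Y^*\).
\begin{tm}
 For every \(k\),
 \[
  \frac1{24\ell}\si_k\le\si^*_k\le6\ell\si_k.
 \]
\end{tm}
\begin{proof}
 Here norms are taken in \(L^2(\mu)\). From \eqref{eq:harm}, \eqref{eq:gross} and \(\Ec(f)\le\sum_x|f_xi^f_x|\),
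 \begin{equation}
  \Ec^*(f)\le6\ell\sum_x|f_xi^f_x|\le6\ell\,\|f\|\cdot\|(I-P)f\|.\label{eq:sv}
 \end{equation}
 On the span of the first \(k\) right singular vectors this is at most \(6\ell\si_k\|f\|^2\). The min-max principle gives \(\si_k^*\le6\ell\si_k\).

 The kernel of \(I-P\) consists of the constants, and its range of the functions with mean zero. So the functions \(f\) for which \(g:=(I-P)f\) lies in the span of the eigenfunctions number \(2,\dots,k\) of the twin form a space of dimension \(k\). For such an \(f\), Proposition \ref{pr:sector} and \eqref{eq:sv} give
 \[
  \|g\|^4=\Ec(g,\,f)^2\le4\Ec^*(g)\Ec^*(f)\le4\si_k^*\|g\|^2\cdot6\ell\,\|f\|\,\|g\|.
 \]
 Thus \(\|(I-P)f\|\le24\ell\si_k^*\|f\|\) on this space, and the min-max principle gives \(\si_k\le24\ell\si^*_k\).
\end{proof}

\subsection{Adding resistors, and the sector condition}

Add resistors of conductances \(M_{xy}=M_{yx}\ge0\) in parallel to the amplifier network. This replaces \(c\) by \(c+M\), and corresponds to the chain with jump rates \((c_{xy}+M_{xy})/\mu_x\), which still has stationary distribution \(\mu\). We mark its quantities by a tilde. Its form is \(\widetilde\Ec=\Ec+\Mc\), where \(\Mc\) is the form of the new resistors. Capacities can go down as well as up, but the twin limits the change.
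\begin{pr}\label{pr:add}
 Suppose that \(\Mc(f)\le K\Ec^*(f)\) for all \(f\). Then for all disjoint non-empty \(A\) and \(B\),
 \[
  \frac1{2+K\ell}\le\frac{\widetilde\cp(A,\,B)}{\cp(A,\,B)}\le2+K\ell.
 \]
\end{pr}
\begin{proof}
 Let \(u\), \(\tilde u\) and \(v\) be the potentials, equal to 1 on \(A\) and 0 on \(B\), for the original chain, the new chain, and the time reversal of the new chain, respectively. Reversal transposes the form, so \(\widetilde\Ec(v,\,g)\) depends only on the values of \(g\) on \(A\cup B\). By \eqref{eq:any},
 \[
  \widetilde\Ec(v,\,u)=\widetilde\Ec(v,\,v)=\widetilde\Ec(v,\,\tilde u)=\widetilde\cp,\qquad\Ec(v,\,u)=\cp.
 \]
 We have \(\Mc(v)\le\widetilde\Ec(v)=\widetilde\cp\), and \(\Mc(u)\le K\ell\cp\) by \eqref{eq:upper}. Hence
 \[
  (\widetilde\cp-\cp)^2=\Mc(v,\,u)^2\le K\ell\cdot\widetilde\cp\cdot\cp.
 \]
 For the ratio \(\rho\) of the two capacities this reads \(\rho+1/\rho\le2+K\ell\).
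\end{proof}

We say that a chain has \emph{sector constant} \(\kappa\) if \(|\Ec(g,\,f)|\le\kappa\sqrt{\Ec(g)\Ec(f)}\) for all \(f\) and \(g\).
\begin{cor}\label{cor:sector}
 For every irreducible chain on \(n\) states there is a continuous time chain with the same stationary distribution and sector constant \(2\ell+1\), all of whose capacities are within a factor \(3\) of the original ones.
\end{cor}
\begin{proof}
 Add \(M=S/\ell\), and use Proposition \ref{pr:add} with \(K=1/\ell\). We have \(\Ec^*(f)\le\ell\widetilde\Ec(f)\) and \(\Mc(f)\le\widetilde\Ec(f)\). So Proposition \ref{pr:sector} bounds \(|\Ec(g,\,f)|+|\Mc(g,\,f)|\) by \((2\ell+1)\bigl(\widetilde\Ec(g)\widetilde\Ec(f)\bigr)^{1/2}\).
\end{proof}

\subsection{An extremal example}

Consider the directed cycle: \(V=\Zb/n\Zb\) and \(P_{x,x+1}=1\). To simplify the formulas we multiply all conductances and capacities by \(n\). Then the capacity is 1 between any two vertices, and it is also 1 between any two complementary arcs. No resistor network can imitate both facts.

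\begin{tm}\label{tm:cycle}
 Suppose that a finite resistor network, on a vertex set containing \(\Zb/n\Zb\), has effective conductance at least \(\al>0\) between any two vertices of the cycle, and at most \(\beta\) between any two complementary arcs. Then
 \[
  \frac\beta\al\ge\frac4{\pi^2}\log^2\frac n2.
 \]
\end{tm}
\begin{proof}
 Extra vertices can be removed by classical star-mesh transformations. After that, the effective conductance between complementary arcs is a linear function of the conductances. The one between two vertices is a concave function, by the Dirichlet principle. Averaging over the rotations therefore preserves both assumptions, and we may suppose that the conductance between \(x\) and \(x+j\) is a number \(\gamma_j=\gamma_{n-j}\ge0\). The network is connected, and the non-zero eigenvalues of its Laplacian are
 \[
  \psi_k=2\sum_{j=1}^{n-1}\gamma_j\sin^2\frac{\pi jk}n\qquad(k=1,\dots,n-1).
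 \]
 The effective resistance between \(0\) and \(y\) is \(\frac2n\sum_k\bigl(1-\cos\frac{2\pi ky}n\bigr)/\psi_k\). Averaging over \(y\in\Zb/n\Zb\) gives
 \begin{equation}
  \frac2n\sum_{k=1}^{n-1}\frac1{\psi_k}\le\frac1\al.\label{eq:points}
 \end{equation}
 The conductance between an arc of \(\lfloor n/2\rfloor\) vertices and its complement is \(\sum_j\gamma_j\min(j,\,n-j)\). Parseval's identity for the indicator of an arc of \(j\) vertices reads \(\sum_{k=1}^{n-1}\sin^2\frac{\pi jk}n/\sin^2\frac{\pi k}n=j(n-j)\). Hence
 \begin{equation}
  \frac1{2n}\sum_{k=1}^{n-1}\frac{\psi_k}{\sin^2(\pi k/n)}=\sum_{j=1}^{n-1}\gamma_j\frac{j(n-j)}n\le\sum_{j=1}^{n-1}\gamma_j\min(j,\,n-j)\le\beta.\label{eq:arcs}
 \end{equation}
 Multiply \eqref{eq:points} and \eqref{eq:arcs}, and use the Cauchy-Schwarz inequality:
 \[
  \sqrt{\frac\beta\al}\ge\frac1n\sum_{k=1}^{n-1}\frac1{\sin(\pi k/n)}\ge\frac2\pi\sum_{1\le k<n/2}\frac1k\ge\frac2\pi\log\frac n2.\qedhere
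 \]
\end{proof}

\begin{rem}
 Long-range resistors cannot be avoided. If only neighbours on the cycle are joined, the same averaging makes all conductances equal, and then \(\beta/\al\ge(n^2-1)/(2n)\) for \(n\ge3\).

 The order \(\log n\) in Corollary \ref{cor:sector} is also optimal. If a chain has sector constant \(\kappa\), then its capacities are between 1 and \(\kappa^2\) times those of its symmetrisation \cite[Lemmas 2.5 and 2.6]{gau_lan}. If they are also within a factor 3 of those of the cycle, Theorem \ref{tm:cycle} forces \(3\kappa\ge\frac2\pi\log\frac n2\).
\end{rem}

We can now say exactly, up to a constant, how well resistors describe Markov chains. Let \(D_n\) be the infimum of the numbers \(D\) with the following property: for every irreducible chain on \(n\) states there is a resistor network whose effective conductance between \(A\) and \(B\) lies in \([\cp(A,\,B),\,D\cp(A,\,B)]\) for all disjoint non-empty \(A\) and \(B\).
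\begin{tm}\label{tm:dn}
 For every \(n\ge2\),
 \[
  \frac4{\pi^2}\log^2\frac n2\le D_n\le4\log^2n.
 \]
\end{tm}
\begin{proof}
 The lower bound is Theorem \ref{tm:cycle}. Rescaling the twin gives \(D_n\le4\ell^2\). For the stated constant we give up agreement with the classical network in the reversible case, and use the conductances
 \begin{equation}
  N_{xy}:=\sum_{W\ni x,\,y}\frac2{|W|\binom n{|W|}}\,C^W_{xy},\qquad\text{with loss}\qquad\Nc(f)=\sum_{k=2}^n\frac2k\,\Ev\,\Ec_{W_k}(f).\label{eq:n}
 \end{equation}
 By the Cauchy-Schwarz inequality in \eqref{eq:ab}, both \(a_k(f)^2\) and \(b_k(f)^2\) have conditional mean at most \(\frac2k\Ec_{W_k}(f)\) given \(W_k\). So \eqref{eq:lu} gives \(\Ec(g,\,f)^2\le\Nc(g)\Nc(f)\). For the potential \(u\) of Theorem \ref{tm:cap}, with \(q\equiv0\), \eqref{eq:inflow} gives \(\Nc(u)\le(\ell-1)\cp\). By \eqref{eq:any}, every \(g\) with the same boundary values then has \(\Nc(g)\ge\cp/(\ell-1)\). By the Dirichlet principle the effective conductance of \(N\) lies between \(\cp/(\ell-1)\) and \((\ell-1)\cp\). Multiply \(N\) by \(\ell-1\le2\log n\) to conclude.
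\end{proof}

\section{Recurrence and transience}

In this section \(V\) is countably infinite, \(P\) is irreducible, and \(\mu>0\) is a stationary measure, not necessarily finite. We first rewrite \eqref{eq:n} in a form that does not mention \(n\).

A \emph{passage} from \(x\) to \(y\ne x\) is a finite sequence \(\omega=(x_0,\dots,x_m)\) with \(x_0=x\) and \(x_m=y\) whose other terms differ from both \(x\) and \(y\). Let \(\bar\omega\) be the reversed sequence, \(r(\omega)\ge2\) the number of distinct vertices in \(\omega\), and
\[
 w(\omega):=\mu_{x_0}P_{x_0x_1}\cdots P_{x_{m-1}x_m},\qquad\nabla_\omega f:=f_x-f_y.
\]
For distinct \(x,\,y\in W\), the quantity \(c^W_{xy}\) is the total weight of the passages from \(x\) to \(y\) whose other vertices avoid \(W\). On a finite set, \(N_{xy}\) is the mean of \(C^W_{xy}\) at the moment when the first of \(x\) and \(y\) is about to be removed. All other vertices of a passage have been removed by then with probability \(1/\binom r2\). Thus \eqref{eq:n} is the case \(\beta=0\) of
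\[
 N^\beta_{xy}:=\sum_{\omega:x\to y}\bigl(w(\omega)+w(\bar\omega)\bigr)\,\phi_\beta\bigl(r(\omega)\bigr),\qquad\phi_\beta(r):=\frac{(\log r)^\beta}{r(r-1)}.
\]
We take this as the definition on infinite \(V\), for every \(\beta\in\Rb\). The ohmic loss is
\[
 \Nc^\beta(f)=\sum_\omega w(\omega)\,\phi_\beta\bigl(r(\omega)\bigr)(\nabla_\omega f)^2.
\]
A passage from \(x\) with \(r(\omega)=r\) ends when the chain first sees its \(r\)th vertex. These passages are therefore disjoint events, and their total weight is at most \(\mu_x\). By time reversal the same holds for passages to \(x\). Hence \(\sum_yN^\beta_{xy}<\infty\), and \(N^\beta\) is a connected resistor network in the usual sense. Recall from \cite{lyons_peres} that, for a fixed vertex \(o\), such a network is transient if and only if its loss is bounded away from zero over the finitely supported \(g\) with \(g_o=1\).

\begin{tm}
 Let \(\beta>1\). If the network \(N^{-\beta}\) is transient, then the chain is transient. If the chain is transient, then the network \(N^\beta\) is transient.
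\end{tm}
\begin{proof}
 Below, \(\delta>0\) denotes constants that depend on \(\beta\) only.

 Suppose first that the chain is recurrent. For a finite set \(F\ni o\), let \(u_x\) be the probability of reaching \(o\) from \(x\) before \(V-F\). Then \(u\) is finitely supported, \(u_o=1\), and \(i^u_x\le0\) for \(x\ne o\). By recurrence, \(i^u_o=\mu_o\Pv_o\{\tau_{V-F}<\tau_o\}\) tends to zero as \(F\) increases to \(V\). Also by recurrence, for every non-empty \(W\) the measure \(\mu|_W\) is stationary for the chain watched on \(W\), and \eqref{eq:kac} holds. The process \(u_{X(t)}+(i^u_o/\mu_o)\cdot\#\{s<t\,:\,X(s)=o\}\) is a submartingale. Stopping it at \(\tau_W\wedge t\) and letting \(t\to\infty\), we get, as in \eqref{eq:inflow},
 \[
  \frac12\sum_{x,y\in W}c^W_{xy}(u_x-u_y)^2=\sum_{x\in W}\mu_xu_x\Ev_x\bigl(u_x-u_{X(\tau_W)}\bigr)\le i^u_o.
 \]
 Let \(W\) contain each vertex independently with probability \(p=2^{-k}\), \(k\ge1\). Taking the mean gives
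 \[
  \sum_\omega w(\omega)\,p^2(1-p)^{r(\omega)-2}(\nabla_\omega u)^2\le2i^u_o.
 \]
 For \(2^k\le r<2^{k+1}\) we have \(p^2(1-p)^{r-2}\ge1/(16r^2)\ge\delta k^\beta\phi_{-\beta}(r)\). Multiply by \(k^{-\beta}\) and sum over \(k\) to obtain
 \[
  \delta\,\Nc^{-\beta}(u)\le2i^u_o\sum_{k\ge1}k^{-\beta}.
 \]
 The right-hand side tends to zero, so \(N^{-\beta}\) is recurrent.

 Suppose now that the chain is transient, and let \(g\) be finitely supported with \(g_o=1\). Start the chain from \(o\), and list the vertices it visits as \(v_1=o,\,v_2,\dots\), in the order of their first visits. For \(i<j\), take the piece of the trajectory that ends at the first visit to \(v_j\) and starts at the last visit to \(v_i\) before that. It is a passage \(\omega_{ij}\) from \(v_i\) to \(v_j\) with \(r(\omega_{ij})\le j\). Different pairs give different passages.

 For any stationary measure, \(\mu_o\sum_{t\ge0}\Pv_o\{X(t)=x,\ t<\tau_o\}\le\mu_x\), by the argument given for \eqref{eq:kac}. So the Markov property shows that, for every passage \(\omega\),
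 \[
  \mu_o\Pv_o\{\tau_o=\infty,\ \omega\text{ is a piece of the trajectory}\}\le w(\omega).
 \]
 Therefore
 \begin{equation}
  \Nc^\beta(g)\ge\mu_o\Ev_o\Bigl[{\bf1}\{\tau_o=\infty\}\sum_{i<j}\phi_\beta\bigl(r(\omega_{ij})\bigr)(g_{v_i}-g_{v_j})^2\Bigr].\label{eq:path}
 \end{equation}
 For \(k\ge1\) let \(I_k:=\{2^{k-1},\dots,2^k-1\}\), and let \(\bar g_k\) be the average of \(g_{v_i}\) over \(i\in I_k\). Then \(\bar g_1=1\), and \(\bar g_k=0\) for large \(k\). The function \(\phi_\beta\) is positive and eventually decreasing, so \(\phi_\beta(r(\omega_{ij}))\ge\delta k^\beta/(|I_k|\,|I_{k+1}|)\) for \(i\in I_k\) and \(j\in I_{k+1}\). By Jensen's and the Cauchy-Schwarz inequality, the sum in \eqref{eq:path} is at least
 \[
  \delta\sum_{k\ge1}k^\beta(\bar g_k-\bar g_{k+1})^2\ge\delta\Big/\sum_{k\ge1}k^{-\beta}>0.
 \]
 This bound does not depend on \(g\), and \(\Pv_o\{\tau_o=\infty\}>0\). Hence \(N^\beta\) is transient.
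\end{proof}

\begin{rem}
 The second statement fails for \(\beta=1\). Take a biased nearest neighbour walk on \(\Zb\), which is transient, with \(\mu\equiv1\). The network \(N^1\) is translation invariant. A passage of positive weight between \(x\) and \(x+j\) has \(r=j+1\), so \(N^1_{x,x+j}\le2\log(j+1)/j^2\) for \(j\ge1\). Thus \(\sum_jN^1_{0j}(1-\cos j\xi)=O\bigl(|\xi|\log\frac1{|\xi|}\bigr)\) as \(\xi\to0\), and \(N^1\) is recurrent by the Chung-Fuchs criterion.
\end{rem}

\end{document}
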